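\documentclass[aps,pra,onecolumn,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb,bm,hyperref}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Nonperturbative kinetics and optimal vortex flow of interacting flux-carrying Brownian particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flux-carrying Brownian particles are planar particles whose heat bath is a Maxwell-Chern-Simons field. Their hallmark is a vortex flow that survives in thermal equilibrium. So far it has been computed for one harmonic particle, in a weak-coupling or Markovian approximation. We treat $N$ particles with anharmonic interactions, at any coupling strength and any Chern-Simons constant. Our main result is that, at every temperature, the equilibrium angular momentum of a particle is at most $\hbar(R-1)/(R+3)$ in magnitude, where $R^2$ is the product of its static susceptibility and its mean force constant. This bound is optimal for every $R$. For confining potentials of bounded curvature we also prove that the flow exists: at high temperature it follows a $T^{-3}$ law whose coefficient is fixed by the commutator of the environmental forces, independently of the potential. For a harmonically trapped fluid in a common environment we obtain the exact kinetic equation, the exact flow density and the sense of rotation at all temperatures. Its dynamics always contains an undamped circular mode, which the weak-coupling theory misses.
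\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An environment that breaks time reversal can make a quantum particle circulate without any driving. This happens to ions in a magnetic crystal \cite{zhangniu}, and related effects are studied in chiral cavities \cite{jiang,barron}. In two dimensions, Maxwell-Chern-Simons (MCS) electrodynamics \cite{deser} provides a natural bath of this kind. Valido derived the corresponding dissipative model \cite{valido1}, studied its thermodynamics \cite{valido2}, and called its constituents flux-carrying Brownian particles.

Their kinetic theory was developed in Ref.~\cite{valido3}. For harmonic forces and weak coupling, and to lowest order in the flux-carrying effects, that work obtained a Kramers equation with an environmental torque and an antisymmetric diffusion term. It then showed that a single particle supports an equilibrium vortex flow, which disappears in the classical limit. This leaves open whether the flow survives strong coupling and anharmonic interactions, and how large it can be.

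\subsection{Goals and methods}

We answer both questions from the microscopic Hamiltonian. We use no Breit-Wigner approximation, no expansion in the flux, and no mean-field closure.

For a harmonic trap and a common environment, we separate the center of mass and solve its motion exactly. For a general potential, we write the equilibrium flow as an average over a probability measure of transition frequencies. Commutators determine several moments of this measure, and the largest flow compatible with them solves an extremal moment problem.

\subsection{Brief summary of results}

\begin{itemize}
\item The mean angular momentum $\ell_i$ of particle $i$ obeys $|\ell_i|\le\hbar(R_i-1)/(R_i+3)$ for any potential, coupling and temperature, Eq.~(\ref{bound}). No smaller function of $R_i$ is possible. As a corollary, the vorticity of a harmonic particle of frequency $\omega_0$ is below $\hbar\omega_0^2/k_BT$, and this is optimal at each temperature.

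\item For potentials of bounded curvature, $\ell_i=-\hbar^4\beta^3\mu_1/360+O(\beta^4)$, where $\mu_1$ measures the noncommutativity of the environmental force. The error is explicit, Eq.~(\ref{highT}). Hence the flow is nonzero at all but isolated temperatures. We also find its universal spatial form to leading order in $\hbar$, Eq.~(\ref{local}).

\item For a trapped fluid in a common environment, with arbitrary translation-invariant interactions, we give the exact kinetic equation (\ref{kramers}) and the exact flow density (\ref{fick}). The equilibrium flow is nonzero at every temperature, and its sense is set by the sign of the Chern-Simons constant, Eq.~(\ref{matsubara}).

\item The same fluid has an undamped mode inside the spectral gap of the environment, at any nonzero coupling. The relaxation found in Ref.~\cite{valido3} is therefore never complete in the microscopic model.
\end{itemize}

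\subsection{Notation and organization}

Latin indices label particles and Greek indices label Cartesian components. The unit normal to the plane is $\bm z$, and $\epsilon_{xy}=1$. Operators carry no hats, and $\{\cdot,\cdot\}$ is the anticommutator. We write $\beta=1/k_BT$ and $\tau=\beta\hbar/2$. The Langevin function is
\begin{equation}
\Lv(y)=\coth y-\frac1y=\sum_{n\ge1}\frac{2y}{y^2+\pi^2n^2}.\label{langevin}
\end{equation}

Section~\ref{sec:model} presents the model and the related literature. Section~\ref{sec:fluid} treats the solvable fluid. Section~\ref{sec:general} treats general potentials, and Sec.~\ref{sec:end} concludes. The longer proofs are in the appendices.

\section{Flux-carrying Brownian particles}\label{sec:model}

\subsection{Microscopic model}

The Legendre transform of the Lagrangian of Ref.~\cite{valido3} is, up to a constant,
\begin{equation}
H=H_S+\sum_{\bm k}\hbar\omega_{\bm k}b_{\bm k}^\dagger b_{\bm k},\qquad
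H_S=\sum_{i=1}^N\frac{\bm p_i^2}{2m}+V(\bm q_1,\dots,\bm q_N),\qquad
b_{\bm k}=a_{\bm k}-\sum_i\bm d_{\bm ki}\cdot\bm q_i .\label{H}
\end{equation}
Here $a_{\bm k}$ annihilates an MCS quantum of frequency $\omega_{\bm k}=(c^2|\bm k|^2+\kappa^2)^{1/2}$, and $\kappa$ is the Chern-Simons constant. The vector $\bm q_i$ is the displacement of particle $i$ from a site $\bar{\bm q}_i$. In terms of the coefficients $\bm l$, $\bm g$ and $m_{\bm k}$ of Ref.~\cite{valido3},
\begin{equation}
\bm d_{\bm ki}=\frac{\bm l-i\bm g}{\sqrt{2\hbar m_{\bm k}\omega_{\bm k}}}
=A_{\bm k}e^{-i\bm k\cdot\bar{\bm q}_i}\,\frac{\omega_{\bm k}\,\bm z\times\bm k+i\kappa\bm k}{|\bm k|},\qquad
A_{\bm k}=\frac{e f(|\bm k|)}{2\pi L\sqrt{2\omega_{\bm k}^3}},
\end{equation}
where $e$ is the coupling constant and $f$ is a real form factor.

We let $\bm k$ run over $(2\pi/L)\mathbb Z^2\setminus\{0\}$ and take $f$ of compact support, so that finitely many modes couple. The explicit bounds below depend on the modes only through the measure (\ref{mu}), and are therefore uniform in $L$.

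In Ref.~\cite{valido3} the renormalized potential $V$ is quadratic. We assume only that $V$ is smooth, has polynomially bounded derivatives, and grows at least quadratically. The spectrum of $H$ is then discrete, and the thermal sums used below converge absolutely. By equilibrium we mean the Gibbs state of $H$, as in Ref.~\cite{valido2}.

Let $\theta_{\bm k}$ be the polar angle of $\bm k$. The circular components $d_\pm=d_x\pm id_y$ are
\begin{equation}
d_\pm=\pm iA_{\bm k}e^{-i\bm k\cdot\bar{\bm q}_i}e^{\pm i\theta_{\bm k}}(\omega_{\bm k}\pm\kappa).\label{dpm}
\end{equation}
We collect both helicities in one positive measure on the real line,
\begin{equation}
d\mu=\frac{\hbar}{2m}\sum_{\bm k}\omega_{\bm k}\big[|d_+|^2\delta(\omega-\omega_{\bm k})+|d_-|^2\delta(\omega+\omega_{\bm k})\big]d\omega
=(\omega+\kappa)^2\,d\eta .\label{mu}
\end{equation}
The measure $\eta$ is even and is supported on $|\omega|\ge|\kappa|$. We write $\mu_n=\int\omega^nd\mu$.

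The environment exerts on particle $i$ the force $\bm\xi=\sum_{\bm k}\hbar\omega_{\bm k}(\bm d_{\bm ki}b_{\bm k}^\dagger+\bm d_{\bm ki}^*b_{\bm k})$. Thus
\begin{equation}
\xi_x-i\xi_y=\sum_{\bm k}\hbar\omega_{\bm k}(d_-b_{\bm k}^\dagger+d_+^*b_{\bm k}),\qquad
[\xi_x,\xi_y]=-i\hbar m\mu_1,\qquad \mu_1=2\kappa\int\omega^2d\eta .\label{xi}
\end{equation}
This is the noncommutative force of Refs.~\cite{valido1,valido3}.

\subsection{Comparison with previous works}

Exact master equations for linear systems go back to Hu, Paz and Zhang \cite{hpz}. Reference~\cite{valido3} quotes the general linear form of Ref.~\cite{fleming} before approximating it. Chou, Hu and Yu \cite{chou} combined such an equation with center-of-mass separation, in the spirit of Kohn's theorem \cite{kohn}, for a bath without chirality. Our Eq.~(\ref{kramers}) applies these methods to the MCS bath. For one oscillator, Ref.~\cite{valido2} gives a Matsubara product for the partition function and an orbital moment in the Markovian regime. Undamped states at a band edge are known from photonic crystals \cite{john,kofman}.

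The link between angular momentum and circular absorption is the dichroic $f$-sum rule \cite{souza}, extended to finite temperature in Ref.~\cite{ji}. Positivity of absorption bounds the dichroic sum by the ordinary one \cite{shinada,passos}, which in our setting amounts to $|\ell_i|\le\hbar$. To our knowledge this is the best earlier bound. We improve it to the optimal one by using five moments at once. Polynomial majorants are a classical tool for such problems \cite{karlin}. At $T=0$ our inequality reduces to Cantelli's, and most of the work lies in extending it to all temperatures.

Zhang and Niu \cite{zhangniu} used a high-temperature expansion to show that the angular momentum of harmonic phonons vanishes classically. Section~\ref{sec:universal} carries that idea to anharmonic systems, with controlled errors.

\section{Quantum kinetic theory of the interacting fluid in a common environment}\label{sec:fluid}

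In this section all $\bar{\bm q}_i=0$ and
\begin{equation}
V=\frac{m\omega_0^2}{2}\sum_i\bm q_i^2+V_{\rm int}.
\end{equation}
The interaction $V_{\rm int}$ is bounded below and invariant under a common translation of all particles. The particles are spinless, and may be bosons or fermions if $V_{\rm int}$ is symmetric. For $N=1$ this is the single-particle problem of Ref.~\cite{valido3}.

We set $M=Nm$, $\bm Q=N^{-1}\sum_i\bm q_i$ and $\bm P=\sum_i\bm p_i$. The corresponding derivatives are $\partial_{\bm Q}=\sum_i\partial_{\bm q_i}$ and $\partial_{\bm P}=N^{-1}\sum_i\partial_{\bm p_i}$.

\subsection{Quantum master equation at arbitrary coupling}

Define a complex propagator $G(t)$ by
\begin{equation}
\int_0^\infty e^{izt}G(t)\,dt=\frac1{\Pi(z)},\qquad
\Pi(z)=\omega_0^2-z^2+Nz\int\frac{d\mu(\omega)}{z-\omega},\qquad {\rm Im}\,z>0,\label{Pi}
\end{equation}
and let
\begin{equation}
\Delta=\dot G^2-G\ddot G,\qquad \Gamma=-\frac{\dot\Delta}{\Delta},\qquad \Omega^2=\frac{\ddot G^2-\dot G\dddot G}{\Delta}.\label{drift}
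\end{equation}
Let $\zeta$ be the centered complex Gaussian process with
\begin{equation}
\E\,\zeta(t)\zeta^*(s)=\frac\hbar m\int\omega\coth(\tau\omega)e^{-i\omega(t-s)}d\mu,\qquad \E\,\zeta(t)\zeta(s)=0 .\label{noise}
\end{equation}
With $\Xi(t)=\int_0^tG(t-s)\zeta(s)\,ds$ and $\Phi=\ddot\Xi+\Gamma\dot\Xi+\Omega^2\Xi$, the diffusion coefficients are
\begin{equation}
D_1=\frac M2\,\E\,\Phi\Xi^*,\qquad D_2=\frac{M^2}{2}\,{\rm Re}\,\E\,\Phi\dot\Xi^* .\label{diff}
\end{equation}

As in Ref.~\cite{valido3}, take an arbitrary initial state of the particles times the thermal state of the free field. We show in App.~\ref{app:master} that the $N$-particle Wigner function obeys
\begin{align}
\partial_tW&=\{H_S,W\}_\star+C_{\rm Brow}[W]+C_{\rm flux}[W],\label{kramers}\\
C_{\rm Brow}[W]&=\partial_{\bm P}\cdot\Big(M({\rm Re}\,\Omega^2-\omega_0^2)\bm Q+{\rm Re}\,\Gamma\,\bm P+{\rm Re}\,D_1\,\partial_{\bm Q}+D_2\,\partial_{\bm P}\Big)W,\nonumber\\
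C_{\rm flux}[W]&=-\partial_{\bm P}\cdot\bm z\times\Big(M\,{\rm Im}\,\Omega^2\,\bm Q+{\rm Im}\,\Gamma\,\bm P+{\rm Im}\,D_1\,\partial_{\bm Q}\Big)W,\nonumber
\end{align}
where $\{\cdot,\cdot\}_\star$ is the Moyal bracket. The equation holds whenever $\Delta(t)\ne0$. Since $\Delta$ is analytic and $\Delta(0)=1$, this excludes at most isolated times.

For $\kappa=0$ all coefficients are real and $C_{\rm flux}$ vanishes. The first and third terms of $C_{\rm flux}$ are the exact versions of the torque and the transverse diffusion of Ref.~\cite{valido3}. The second is a Lorentz-like force that is absent there. It is already present at first order in $\mu$, because the short-time expansion of Eq.~(\ref{drift}) gives ${\rm Im}\,\Gamma=N\mu_1t^2/2+O(t^3)$.

\subsubsection{Quantum kinetics at late times}

To discuss relaxation we take $L\to\infty$, with $f$ continuous and $f(0)\ne0$. Then $\mu$ has a density proportional to $e^2f^2(\omega+\kappa)^2/|\omega|$ on $|\omega|>|\kappa|$. Let $\kappa>0$; the other sign follows by reflection. For $0<z<\kappa$,
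\begin{equation}
\frac{\Pi(z)}{z}=\frac{\omega_0^2}{z}-z-N\int\frac{d\mu(\omega)}{\omega-z}
\end{equation}
is real and strictly decreasing. It tends to $+\infty$ as $z\to0$. It tends to $-\infty$ as $z\to\kappa$, because the density jumps to a nonzero value at that edge. Hence $\Pi$ has exactly one zero $\omega_b\in(0,\kappa)$, and
\begin{equation}
\lim_{\varepsilon\to0^+}\varepsilon\int_0^\infty e^{i\omega_bt-\varepsilon t}\dot G(t)\,dt
=\Big[1+\frac{\omega_0^2}{\omega_b^2}+N\int\frac{d\mu}{(\omega-\omega_b)^2}\Big]^{-1}>0 .
\end{equation}
So $\dot G$ does not decay. For a cloud released from rest, the mean of $Q_x-iQ_y$ equals its initial value times $\dot G(t)$ (App.~\ref{app:master}). A displaced cloud therefore keeps circling at frequency $\omega_b$.

For $\omega_0>\kappa$ the logarithmic divergence at the edge makes the weight of this mode exponentially small in $1/e^2$. This is why a weak-coupling expansion does not detect it.

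\subsection{Quantum hydrodynamics}

Consider two situations: equilibrium, and the evolution (\ref{kramers}) started from a Gibbs state of $H_S$ at any temperature. The environment couples only to $\bm Q$, so in both cases the state of the particles factorizes. The relative part is a Gibbs state of a real Hamiltonian and carries no current. The center-of-mass part is a centered Gaussian, invariant under rotation by $\pi/2$.

Let $n_{\rm cm}$ be the position density of this Gaussian. The conditional mean of $\bm P$ is linear in $\bm Q$, so its current is $-D_\parallel\nabla n_{\rm cm}-D_\perp\bm z\times\nabla n_{\rm cm}$, with
\begin{equation}
D_\parallel=\frac14\frac{d\av{\bm Q^2}}{dt},\qquad D_\perp=\frac{\ell}{2M},\qquad \ell=\av{Q_xP_y-Q_yP_x}.
\end{equation}
The number density $n$ and flow density $\bm J$ of the fluid are obtained by convolving $n_{\rm cm}$ and this current with the density of the relative positions $\bm q_i-\bm Q$. Therefore
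\begin{equation}
\bm J=-D_\parallel\nabla n-D_\perp\,\bm z\times\nabla n,\qquad
\varpi\equiv\Big[\nabla\times\frac{\bm J}{n}\Big]_z=-D_\perp\nabla^2\ln n .\label{fick}
\end{equation}
These relations need no dilute limit. Interactions and statistics enter only through $n$.

In equilibrium $D_\parallel=0$, and $\ell$ is the total angular momentum of the fluid. With $\nu_n=2\pi n/\beta\hbar$, App.~\ref{app:master} gives
\begin{equation}
\ell=-\frac{8N\kappa}{\beta}\sum_{n\ge1}\frac{\nu_n^2}{|\Pi(i\nu_n)|^2}\int\frac{\omega^2\,d\eta}{\nu_n^2+\omega^2}.\label{matsubara}
\end{equation}
Every term of the sum is positive. For $\kappa\neq0$ the flow thus exists at every nonzero coupling and every temperature, and $\ell$ has the sign of $-\kappa$. Even at weak coupling it depends on the whole spectrum of the environment, and not only on its value at the resonance.

\section{General formalism: sum rules for the vortex flow}\label{sec:general}

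We now allow any $V$ and any sites $\bar{\bm q}_i$. The particles are distinguishable, and $\av{\cdot}$ is the equilibrium average.

Let $E_a$ and $\rho_a$ be the eigenvalues of $H$ and their Gibbs weights, and put $\omega_{ba}=(E_b-E_a)/\hbar$. We use the Kubo scalar product \cite{kubo},
\begin{equation}
(A,B)=\sum_{a,b}\frac{\rho_a-\rho_b}{\beta\hbar\omega_{ba}}A_{ab}^*B_{ab},
\end{equation}
where the fraction means $\rho_a$ when $\omega_{ba}=0$. It is positive, and it is real and symmetric on Hermitian operators. The map $\D A=i\dot A$ multiplies $A_{ab}$ by $\omega_{ba}$. Term by term one checks that
\begin{equation}
(A,\D B)=\frac{\av{[B,A^\dagger]}}{\beta\hbar},\qquad
\frac12\av{\{A^\dagger,B\}}=\big(A,\tau\D\coth(\tau\D)B\big).\label{kubo}
\end{equation}

Fix a particle $i$ and let $X=q_{ix}-iq_{iy}$. Define a positive measure $\sigma$ on $\mathbb R\setminus\{0\}$ by
\begin{equation}
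\int h\,d\sigma=\frac{\beta m}{2}\big(\dot X,h(\D)\dot X\big).
\end{equation}
By Eq.~(\ref{kubo}), its moments $\sigma_n=\int\omega^nd\sigma$ satisfy
\begin{equation}
\sigma_{j+k-1}=\frac m{2\hbar}\av{[\D^jX,(\D^kX)^\dagger]},\qquad j,k\ge0 .
\end{equation}

Let $\bm F=m\ddot{\bm q}_i=-\nabla_iV+\bm\xi$. Let $K$ be the $2N\times2N$ matrix of second derivatives of $H$ with respect to the positions. It equals the Hessian of $V$ plus a constant matrix, and $[F_\alpha,p_{j\lambda}]=-i\hbar K_{i\alpha,j\lambda}$. The choices $(j,k)=(0,0),(1,0),(1,1),(2,1),(2,2)$, together with Eq.~(\ref{xi}), give
\begin{equation}
\sigma_{-1}=0,\qquad\sigma_0=1,\qquad\sigma_1=0,\qquad
\sigma_2=\frac{\av{\nabla_i^2V}}{2m}+\mu_0,\qquad\sigma_3=\mu_1 .\label{moments}
\end{equation}
The next moment is
\begin{equation}
\sigma_4=\frac{1}{2m\hbar^2}\sum_\alpha\av{[F_\alpha,[H,F_\alpha]]}
=\frac1{2m^2}\sum_\alpha\av{(K^2)_{i\alpha,i\alpha}}+\mu_2,\label{s4}
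\end{equation}
where the two terms come from the kinetic energy and from $\sum\hbar\omega_{\bm k}b_{\bm k}^\dagger b_{\bm k}$.

Let $\chi_i$ be the isothermal displacement of particle $i$ per unit static force applied to it, averaged over the two directions. Then $\chi_i=\frac\beta2(X-\av X,X-\av X)$. Dropping the zero-frequency terms gives
\begin{equation}
\sigma_{-2}\le m\chi_i .\label{sm2}
\end{equation}

Finally, let $\ell_i=\av{q_{ix}p_{iy}-q_{iy}p_{ix}}$. It does not depend on the origin, since $\av{\bm p_i}=0$. Direct expansion gives $\av{\{X^\dagger,\D X\}}=2\ell_i/m+i\,d\av{\bm q_i^2}/dt$, and the last term vanishes in equilibrium. Equation~(\ref{kubo}) and $\sigma_{-1}=0$ now yield
\begin{equation}
\ell_i=\hbar\int\coth(\tau\omega)\,d\sigma=\hbar\int\Lv(\tau\omega)\,d\sigma .\label{ell}
\end{equation}

\subsection{Optimal bound on the vortex flow}

Our main result is that, for every potential, coupling and temperature,
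\begin{equation}
\boxed{\;|\ell_i|\le\hbar\,\frac{R_i-1}{R_i+3},\qquad R_i^2=\chi_i\Big(\frac12\av{\nabla_i^2V}+m\mu_0\Big).\;}\label{bound}
\end{equation}
It rests on the following inequality, proved in App.~\ref{app:moment}. If $\sigma$ is a probability measure with $\sigma_{\pm1}=0$ and finite $R=(\sigma_2\sigma_{-2})^{1/2}$, then
\begin{equation}
\Big|\int\coth(\tau\omega)\,d\sigma\Big|\le\frac{R-1}{R+3}\qquad\text{for all }\tau>0 .\label{ineq}
\end{equation}
The right-hand side increases with $R$, and $R\le R_i$ by Eqs.~(\ref{moments}) and (\ref{sm2}). With Eq.~(\ref{ell}), this proves Eq.~(\ref{bound}).

The bound is explicit for the harmonic networks of Ref.~\cite{valido3}. If $V=\frac12\bm q^TU\bm q$, a static force is absorbed by shifting the $\bm q_j$ and $a_{\bm k}$ at fixed $b_{\bm k}$. Hence $\chi_i=\frac12\sum_\alpha(U^{-1})_{i\alpha,i\alpha}$, whatever the environment and the temperature.

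For one isotropic particle, $R^2=1+\mu_0/\omega_0^2$, and the bound behaves as $\hbar\mu_0/8\omega_0^2$ at weak coupling. The center of mass in Sec.~\ref{sec:fluid} is such a particle, with $\mu$ replaced by $N\mu$. A common environment therefore gives the whole trapped fluid an angular momentum below $\hbar$, however large $N$ is.

\emph{Optimality.} Fix $R>1$ and take one harmonic particle, in frequency units where $\omega_0^2=1/R$. Choose $\kappa=-R$. Let $f$ select the four modes with $|\bm k|=2\pi/L$, and adjust $e$ so that $\mu_0=R-1/R$. Then $R_1=R$. As $L\to\infty$, Eq.~(\ref{mu}) gives $d\mu\to\mu_0\delta(\omega+R)\,d\omega$, and
\begin{equation}
\Pi(z)\to-\frac{(z-1)\big(z^2+(R+1)z+1\big)}{z+R}.
\end{equation}
By Eq.~(\ref{stieltjes}), $\sigma$ converges to a measure carried by the three zeros of this function. The variable $w=\omega+1/\omega$ equals $2$ at the positive zero and $-(R+1)$ at the two negative ones. Since $\int w\,d\sigma=0$, the positive zero has weight $(R+1)/(R+3)$. Letting $T\to0$ in Eq.~(\ref{ell}) gives
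\begin{equation}
\ell_1\to\hbar\int{\rm sgn}\,\omega\,d\sigma=\hbar\,\frac{R-1}{R+3}.
\end{equation}
So the bound cannot be lowered for any $R$. At given $R$, no anharmonicity, interaction or heating does better than a cold harmonic particle coupled to one circularly polarized mode.

\emph{Vorticity.} For one harmonic particle, Eq.~(\ref{fick}) gives the uniform vorticity $\varpi=2\ell_1/m\av{\bm q^2}$. By Eq.~(\ref{kubo}),
\begin{equation}
\av{\bm q^2}=\frac{2}{\beta m\omega_0^2}+\frac\hbar m\int\frac{\Lv(\tau\omega)}{\omega}\,d\sigma .\label{q2}
\end{equation}
The integral is positive, so
\begin{equation}
|\varpi|\le\frac{\hbar\omega_0^2}{k_BT}\,\frac{R-1}{R+3}<\frac{\hbar\omega_0^2}{k_BT}.
\end{equation}
The last value is the supremum over environments at each fixed $T$. Indeed, as $R\to\infty$ in the family above, $\sigma$ concentrates at $\omega_0\sqrt R$. Then $\ell_1\to\hbar$, and the integral in Eq.~(\ref{q2}) tends to zero.

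\subsection{Existence and universality of the vortex flow}\label{sec:universal}

Expanding each term of Eq.~(\ref{langevin}) gives
\begin{equation}
\Big|\Lv(y)-\frac y3+\frac{y^3}{45}\Big|=\sum_{n\ge1}\frac{2|y|^5}{\pi^4n^4(y^2+\pi^2n^2)}\le y^4\sum_{n\ge1}\frac{1}{\pi^5n^5}\le\frac{y^4}{295}.\label{taylor}
\end{equation}
Insert this in Eq.~(\ref{ell}) and use $\sigma_1=0$ and $\sigma_3=\mu_1$. At every temperature,
\begin{equation}
|\ell_i-\ell_T|\le\frac{\hbar(\beta\hbar)^4\sigma_4}{4720},\qquad
\ell_T=-\frac{\hbar^4\beta^3\mu_1}{360}.\label{highT}
\end{equation}

Suppose now that the Hessian of $V$ is bounded. This covers soft-core interactions, lattice potentials and multiple wells inside a harmonic trap. Equation~(\ref{s4}) then gives $\sigma_4\le\bar\sigma_4\equiv\mu_2+\sup\|K\|^2/m^2$, which does not depend on $T$.

Thus $\ell_T$ is the leading term at high temperature. It is the same for every particle, potential and $N$, and it depends on the environment only through $[\xi_x,\xi_y]$. The Breit-Wigner expansion of Ref.~\cite{valido3} is written with a leading term linear in $\beta$. In the microscopic model the orders $\beta$ and $\beta^2$ are absent.

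For $\kappa\ne0$, Eq.~(\ref{highT}) shows that each particle rotates with the sign of $-\kappa$ as soon as
\begin{equation}
k_BT\ge\frac{\hbar\bar\sigma_4}{13|\mu_1|}.
\end{equation}
At finite $L$, $\ell_i$ is real analytic in $\beta>0$. It can therefore vanish only at isolated temperatures.

The spatial form of the flow is also universal. Let all derivatives of $V$ of order two and higher be bounded. Take $\hbar\to0$ at fixed $\beta$, $N$ and $\sqrt\hbar\,\bm d_{\bm ki}$, which keeps the classical equations of motion fixed. We show in App.~\ref{app:local} that the density $n_i$ and flow density $\bm J_i$ of particle $i$ obey
\begin{equation}
\bm J_i=-\frac{\ell_T}{2m}\,\bm z\times\nabla n_i+O(\hbar^5)\label{local}
\end{equation}
in the sense of distributions. To leading order, the transverse law (\ref{fick}) thus holds for all these potentials at any coupling.

\section{Summary and concluding remarks}\label{sec:end}

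The equilibrium vortex flow of flux-carrying Brownian particles survives strong coupling and anharmonic interactions. Its size is limited by the optimal bound (\ref{bound}), and at high temperature it measures the commutator of the environmental forces. For a trapped fluid in a common environment, the kinetic equation and the flow density are known exactly. The proof of the bound uses only that the environment couples through positions, so it also applies to other such environments, with $m\mu_0$ replaced by their mean force constant.

Our results have three limits. The closed kinetic equation requires a harmonic trap and a common environment. The bound (\ref{bound}) is optimal among bounds that depend on $R_i$ alone, and we have not found the optimum when $T$ is prescribed as well. Finally, we have kept the dipole approximation of Refs.~\cite{valido1,valido2,valido3}. Beyond it the velocity components do not commute, so $\sigma_1$ need not vanish and the $T^{-3}$ law may change. The odd viscosity proposed in Ref.~\cite{valido3} also remains to be computed.

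\appendix

\section{Master equation and equilibrium angular momentum of the fluid}\label{app:master}

In Sec.~\ref{sec:fluid}, $b_{\bm k}=a_{\bm k}-N\bm d_{\bm k}\cdot\bm Q$. Hence $H$ is the sum of a relative Hamiltonian and a quadratic Hamiltonian for the center of mass and the field. The reduced evolution is the tensor product of a unitary relative evolution and a center-of-mass evolution. It suffices to find the generator of the latter.

The field equations give
\begin{equation}
b_{\bm k}(t)=e^{-i\omega_{\bm k}t}a_{\bm k}(0)-N\frac d{dt}\int_0^te^{-i\omega_{\bm k}(t-s)}\bm d_{\bm k}\cdot\bm Q(s)\,ds .
\end{equation}
Put $X=Q_x-iQ_y$, so that $\bm d\cdot\bm Q=(d_+X+d_-X^\dagger)/2$, and substitute in Eq.~(\ref{xi}). The terms containing $X^\dagger$ carry the factor $d_+^*d_-\propto e^{-2i\theta_{\bm k}}$, and cancel in the sum over the square lattice. What remains is
\begin{equation}
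\ddot X+\omega_0^2X+\frac d{dt}\int_0^t\gamma(t-s)X(s)\,ds=\zeta(t),\qquad \gamma(t)=N\int e^{-i\omega t}d\mu,
\end{equation}
with $m\zeta(t)=\sum_{\bm k}\hbar\omega_{\bm k}\big(d_-a_{\bm k}^\dagger(0)e^{i\omega_{\bm k}t}+d_+^*a_{\bm k}(0)e^{-i\omega_{\bm k}t}\big)$. A Laplace transform gives
\begin{equation}
X(t)=\dot G(t)X(0)+G(t)\dot X(0)+\Xi(t).\label{sol}
\end{equation}

For a quadratic Hamiltonian, the Wigner function is transported by the classical flow. We may therefore treat the $a_{\bm k}(0)$ as independent circular Gaussian variables with $\E|a_{\bm k}|^2=\frac12\coth(\tau\omega_{\bm k})$. This gives Eq.~(\ref{noise}). By linearity we may also fix $X(0)$ and $\dot X(0)$.

The coefficients (\ref{drift}) are chosen so that both $G$ and $\dot G$ solve $\ddot y+\Gamma\dot y+\Omega^2y=0$. Thus
\begin{equation}
\ddot X+\Gamma\dot X+\Omega^2X=\Phi .
\end{equation}
Multiplication of $X$ by a complex number $w$ acts on $\bm Q$ as the real matrix $[w]={\rm Re}\,w-{\rm Im}\,w\;\bm z\times$. Let $\bm\Phi$ and $\bm\Xi$ be the real vectors that correspond to $\Phi$ and $\Xi$. For a test function $h(\bm Q,\bm P)$,
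\begin{equation}
\frac{d}{dt}\E h=\E\Big[\frac{\bm P}{M}\cdot\partial_{\bm Q}h-\big(M[\Omega^2]\bm Q+[\Gamma]\bm P\big)\cdot\partial_{\bm P}h+M\bm\Phi\cdot\partial_{\bm P}h\Big].
\end{equation}
Gaussian integration by parts turns the last term into
\begin{equation}
\sum_{\alpha,\lambda}\Big(M\,\E[\Phi_\alpha\Xi_\lambda]\;\E\,\partial_{P_\alpha}\partial_{Q_\lambda}h+M^2\,\E[\Phi_\alpha\dot\Xi_\lambda]\;\E\,\partial_{P_\alpha}\partial_{P_\lambda}h\Big).
\end{equation}
Since $\E\,\Phi\Xi=0$, we have $\E\,\bm\Phi\bm\Xi^T=\frac12[\E\,\Phi\Xi^*]$, and likewise for $\dot\Xi$. Taking the adjoint and adding the relative motion gives Eq.~(\ref{kramers}).

For the equilibrium flow, apply Sec.~\ref{sec:general} to the center of mass. Equation~(\ref{sol}) gives $[X(t),X^\dagger(0)]=-2i\hbar G(t)/M$. By Eq.~(\ref{kubo}), the mean of the same commutator is $(2\hbar/M)\int\omega^{-1}e^{-i\omega t}d\sigma$. Hence $\dot G=\int e^{-i\omega t}d\sigma$, that is,
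\begin{equation}
\int\frac{d\sigma(\omega)}{\omega-z}=\frac{z}{\Pi(z)}.\label{stieltjes}
\end{equation}
Equations~(\ref{langevin}) and (\ref{ell}) then give
\begin{equation}
\ell=\frac4\beta\sum_{n\ge1}{\rm Re}\int\frac{d\sigma}{\omega-i\nu_n}=\frac4\beta\sum_{n\ge1}\frac{\nu_n\,{\rm Im}\,\Pi(i\nu_n)}{|\Pi(i\nu_n)|^2}.
\end{equation}
Since $\eta$ is even,
\begin{equation}
{\rm Im}\,\Pi(i\nu)=-N\nu\int\frac{\omega\,d\mu}{\nu^2+\omega^2}=-2N\kappa\nu\int\frac{\omega^2d\eta}{\nu^2+\omega^2},
\end{equation}
which proves Eq.~(\ref{matsubara}).

\section{Proof of the moment inequality}\label{app:moment}

By reflection of $\sigma$, it suffices to prove the upper bound in Eq.~(\ref{ineq}). Rescale $\omega$ and $\tau$ so that $\sigma_2=\sigma_{-2}=R$. The Cauchy-Schwarz inequality gives $R\ge1$. Put $r=(R+3)/4$. We must show that
\begin{equation}
\int\coth(\tau\omega)\,d\sigma=\int\Lv(\tau\omega)\,d\sigma\le1-\frac1r .
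\end{equation}

\emph{First case: $r\le\max(2,\tau)$.} For $x>0$ let $g(x)=x(\coth\tau x-1)=2x/(e^{2\tau x}-1)$, and set $g(0)=1/\tau$. This function is positive and decreasing. With $y=\tau x$,
\begin{equation}
g''=2\tau\,\frac{y\coth y-1}{\sinh^2y}\ge0,\qquad
g'''=\tau^2\,\frac{3\sinh2y-2y(2+\cosh2y)}{\sinh^4y}\le0 .
\end{equation}
The last sign follows from the power series of the numerator, since $3/(2k+1)!\le1/(2k)!$ for $k\ge1$.

Let $g_1(x)=g(1)+\frac12g'(1)(x^2-1)$. Taylor's formula gives
\begin{equation}
g(x)-g_1(x)=(x-1)^2\psi(x),\qquad
\psi(x)=\int_0^1(1-s)\,g''\big(1+s(x-1)\big)\,ds-\frac{g'(1)}2 .
\end{equation}
The signs above imply $0\le\psi(x)\le\psi(0)$. Moreover,
\begin{equation}
\psi(0)=g(0)-g(1)+\frac{g'(1)}2
=\frac12-\frac1{2\tau}\Big(\tau\coth\tau+\frac{\tau^2}{\sinh^2\tau}-2\Big).
\end{equation}
The first form is at most $1/\tau$. By Eq.~(\ref{langevin}) and its derivative, the bracket in the second form equals $\sum_{n\ge1}4\tau^4/(\tau^2+\pi^2n^2)^2$, so $\psi(0)\le1/2$ as well. Therefore $0\le\psi\le1/r$.

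Let $w=\omega+1/\omega$ and
\begin{equation}
S_1(\omega)=1+\frac{w-2}{r}+\frac{(w-2)^2}{8r^2}=\frac{(w-2+4r)^2}{8r^2}-1 .
\end{equation}
We claim that
\begin{equation}
\coth(\tau\omega)-\frac{g_1(\omega)}{\omega}={\rm sgn}\,\omega+\frac{(|\omega|-1)^2}{\omega}\,\psi(|\omega|)\le S_1(\omega).\label{major}
\end{equation}
For $\omega<0$ the middle expression is at most $-1$, and $S_1\ge-1$. For $\omega>0$ it is at most $1+(w-2)/r$, because $(\omega-1)^2/\omega=w-2$. This proves the claim.

The function $g_1(\omega)/\omega$ is a combination of $\omega$ and $1/\omega$, so its integral vanishes. Also $\int w\,d\sigma=0$ and $\int(w-2)^2d\sigma=2R+6=8r$. Integrating Eq.~(\ref{major}) gives the bound $1-2/r+1/r=1-1/r$.

\emph{Second case: $r>\max(2,\tau)$.} The variable $y=\tau\omega$ has mean zero and second moment $\tau^2R\le r^2(4r-3)$. Let
\begin{equation}
S_2(y)=\frac{r^2+y}{(1+r)^2}+\frac{3(y-r)^2}{16(1+r)^4}.
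\end{equation}
We check that $\Lv\le S_2$ on three intervals.
\begin{itemize}
\item For $y\ge0$, the inequality $e^{2y}-1\ge2y(1+y)$ gives $\Lv(y)\le y/(1+y)$. The first term of $S_2$ is the tangent to this concave function at $y=r$.
\item For $-r^2\le y\le0$, we have $\Lv\le0\le S_2$.
\item For $y<-r^2$, we have $\Lv\le-1+1/|y|<-3/4$, while $\min S_2=r/(1+r)-4/3\ge-2/3$.
\end{itemize}
Integrating,
\begin{equation}
\int\Lv(\tau\omega)\,d\sigma\le\frac{r^2}{(1+r)^2}+\frac{3r^2(2r-1)}{8(1+r)^4}
=1-\frac1r-\frac{(r-2)(2r^3+15r^2+14r+4)}{8r(1+r)^4}\le1-\frac1r .
\end{equation}
This completes the proof of Eq.~(\ref{ineq}).

\section{Semiclassical flow density}\label{app:local}

Let $\varphi(\bm q_i)$ be real, smooth and compactly supported, and let $\bm v=\bm p_i/m$. We write $\|A\|^2=(A,A)$, omit the index $i$ on $K$, and sum over repeated Greek indices. By Eq.~(\ref{kubo}),
\begin{equation}
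\int\varphi J_{i\alpha}\,d^2q=\frac12\av{\{\varphi,v_\alpha\}}=\big(\varphi,\tau\D\coth(\tau\D)v_\alpha\big).
\end{equation}
A function of the positions commutes with $\bm q_i$ and with $\bm F$. Equation~(\ref{kubo}) therefore gives $(\varphi,v_\alpha)=(\varphi,\D^2v_\alpha)=0$. By Eq.~(\ref{taylor}) and the Cauchy-Schwarz inequality,
\begin{equation}
\Big|\int\varphi J_{i\alpha}\,d^2q+\frac{\tau^4}{45}(\varphi,\D^4v_\alpha)\Big|\le\frac{\tau^5}{295}\|\D^2\varphi\|\,\|\D^3v_\alpha\| .\label{rem}
\end{equation}

\emph{Main term.} The second time derivative of $\varphi$ is
\begin{equation}
\ddot\varphi=\frac1m F_\lambda\partial_\lambda\varphi+\frac14\{\{\partial_\gamma\partial_\lambda\varphi,v_\gamma\},v_\lambda\}.
\end{equation}
Equations~(\ref{kubo}) and (\ref{xi}) then give
\begin{equation}
(\varphi,\D^4v_\alpha)=-\frac{i\av{[F_\alpha,\ddot\varphi]}}{\beta\hbar m}
=-\frac{\mu_1}{\beta m}\epsilon_{\alpha\lambda}\av{\partial_\lambda\varphi}-\frac{1}{\beta m^2}\av{\{K_{\alpha\gamma}\partial_\gamma\partial_\lambda\varphi,v_\lambda\}} .\label{main}
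\end{equation}
The last term is $O(\hbar^2)$. Indeed, a bounded real function $h$ of the positions satisfies $(h,v_\lambda)=0$ and $\|h\|\le\sup|h|$. Since $0\le y\coth y-1\le y^2/3$,
\begin{equation}
\frac12|\av{\{h,v_\lambda\}}|\le\frac{\tau^2}3\|h\|\,\|\D^2v_\lambda\|\le\frac{\tau^2}{3}\sup|h|\sqrt{\frac{2\sigma_4}{\beta m}} .
\end{equation}
Multiply the first term on the right of Eq.~(\ref{main}) by $-\tau^4/45$ and integrate by parts. The result is $-(\ell_T/2m)\int\varphi\,(\bm z\times\nabla n_i)_\alpha\,d^2q$.

\emph{Remainder.} It remains to show that the two norms in Eq.~(\ref{rem}) stay bounded as $\hbar\to0$. Each is $\|\dot A\|$, with $A=\dot\varphi$ or $A=\dot F_\alpha/m$, and $\|\dot A\|^2=\av{[A,\dot A]}/i\beta\hbar$. Both operators have the form
\begin{equation}
A=\frac12\sum_j\{h_{j\lambda}(\bm q),p_{j\lambda}\}+B .
\end{equation}
The functions $h_{j\lambda}$ and all their derivatives are bounded. The operator $B$ is linear in $\sqrt\hbar\,b_{\bm k}$ and $\sqrt\hbar\,b_{\bm k}^\dagger$, with constant coefficients that do not depend on $\hbar$.

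Hence $\dot A$ is a polynomial of degree two in the momenta, plus $\sum_jh_{j\lambda}F_{j\lambda}$, plus another operator of type $B$. Any commutator between momenta, forces and operators of type $B$ is $i\hbar$ times a function of the positions with bounded derivatives of all orders, itself bounded. Forces and operators of type $B$ commute with the positions. It follows that $[A,\dot A]/i\hbar$ is a polynomial of degree two in the momenta plus a linear form in the forces, with bounded coefficients. Its mean is at most a constant times $1+\sum_j\av{\bm p_j^2+\bm F_j^2}$.

Finally, Eq.~(\ref{kubo}) gives, for each particle,
\begin{equation}
\av{\bm p_j^2}\le\frac{2m}\beta\Big(1+\frac{\tau^2\sigma_2}3\Big),\qquad
\av{\bm F_j^2}\le\frac{2m}\beta\Big(\sigma_2+\frac{\tau^2\sigma_4}3\Big).
\end{equation}
These are bounded by Eqs.~(\ref{moments}) and (\ref{s4}), which proves Eq.~(\ref{local}).

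\begin{thebibliography}{99}
\bibitem{zhangniu} L. Zhang and Q. Niu, \emph{Angular momentum of phonons and the Einstein-de Haas effect}, Phys. Rev. Lett. \textbf{112}, 085503 (2014).
\bibitem{jiang} Q.-D. Jiang, \emph{Angular momentum-dependent spectral shift in chiral vacuum cavities}, arXiv:2307.14964.
\bibitem{barron} P. Barron and K. Varga, \emph{Exact electron dynamics in linear and chiral cavities: complete field versus single-helicity reduction}, arXiv:2610.40986.
\bibitem{deser} S. Deser, R. Jackiw and S. Templeton, Ann. Phys. (N.Y.) \textbf{140}, 372 (1982).
\bibitem{valido1} A. A. Valido, \emph{Quantum dissipation of planar harmonic systems: Maxwell-Chern-Simons theory}, arXiv:1810.09857.
\bibitem{valido2} A. A. Valido, \emph{Statistical physics of flux-carrying Brownian particles}, arXiv:1905.03323.
\bibitem{valido3} A. A. Valido, \emph{Quantum kinetic theory of flux-carrying Brownian particles}, arXiv:2110.15652.
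\bibitem{hpz} B. L. Hu, J. P. Paz and Y. Zhang, Phys. Rev. D \textbf{45}, 2843 (1992).
\bibitem{fleming} C. H. Fleming, A. Roura and B. L. Hu, Ann. Phys. (N.Y.) \textbf{326}, 1207 (2011).
\bibitem{chou} C.-H. Chou, B. L. Hu and T. Yu, \emph{Quantum Brownian motion of a macroscopic object in a general environment}, arXiv:0708.0882.
\bibitem{kohn} W. Kohn, Phys. Rev. \textbf{123}, 1242 (1961).
\bibitem{john} S. John and J. Wang, Phys. Rev. Lett. \textbf{64}, 2418 (1990).
\bibitem{kofman} A. G. Kofman, G. Kurizki and B. Sherman, J. Mod. Opt. \textbf{41}, 353 (1994).
\bibitem{souza} I. Souza and D. Vanderbilt, \emph{Dichroic $f$-sum rule and the orbital magnetization of crystals}, Phys. Rev. B \textbf{77}, 054438 (2008).
\bibitem{ji} G. Ji \emph{et al.}, \emph{Density matrix geometry and sum rules}, arXiv:2507.14028.
\bibitem{shinada} K. Shinada and N. Nagaosa, \emph{Quantum geometric bounds for observables: linear responses, Drude weight, and orbital magnetization}, arXiv:2507.12836.
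\bibitem{passos} D. Passos and I. Souza, \emph{Electronic bounds in magnetic crystals}, arXiv:2509.16121.
\bibitem{karlin} S. Karlin and W. J. Studden, \emph{Tchebycheff Systems: With Applications in Analysis and Statistics} (Interscience, New York, 1966).
\bibitem{kubo} R. Kubo, J. Phys. Soc. Jpn. \textbf{12}, 570 (1957).
\end{thebibliography}

\end{document}
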